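\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\bar X}

\begin{document}

\title{\bfseries The Fisher--Muller Effect in Large Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Moran population of size $N$ is studied in which beneficial mutations recur at $k$ loci and recombination occurs at a fixed positive rate. For fixed $k$, the rate of adaptation is shown to be asymptotically $k$ times that of an asexual population, however small the recombination rate is. If $k$ grows with $N$, then the gain remains at least of order $k$ until the rate reaches the order $(\log N)^3/(\log\log N)^4$.
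\end{abstract}

\noindent{\footnotesize\emph{AMS subject classifications} 92D15, 60J27, 60K35}

\section{Introduction}\label{sec:intro}

This paper is concerned with an old question of population genetics: how much faster does a population adapt if it recombines? Fisher~\cite{Fi30} and Muller~\cite{Mu32} observed that beneficial mutations which arise in different individuals compete in an asexual population, whereas recombination can bring them together. Maynard Smith~\cite{MS71} argued that, in a large population, the resulting gain in speed is about equal to the number of loci under selection.

Park and Krug~\cite{PK13} took up this prediction for a Wright--Fisher model in which the supply of beneficial alleles at each locus is never exhausted. They solved the infinite population dynamics for two loci and found the factor two. For finite populations, they gave heuristic and numerical evidence that the ratio of the sexual to the asexual speed tends to two for every positive recombination rate. To our knowledge, no such statement has been proved for a finite population with an unlimited supply of beneficial mutations. We prove it, for any fixed number of loci, in the Moran model of Yu, Etheridge and Cuthbertson~\cite{YEC10} supplemented by recombination.

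The model is as follows. Each of $N$ haploid individuals has a \emph{genotype} $b\in\N_0^k$. We call $b_j$ the \emph{level} at locus $j$ and $|b|:=b_1+\dots+b_k$ the \emph{fitness}. For $A\subset\{1,\dots,k\}$, let $b\circ_Ab'$ be the vector which agrees with $b$ on $A$ and with $b'$ on $A^c$. Fix $\mu,\gamma,\rho>0$ and $\kappa\ge0$, and let $\pi$ be a probability distribution on the subsets of $\{1,\dots,k\}$. There are four kinds of events.
\begin{itemize}
\item \emph{Mutation.} Each level of each individual increases by one at rate $\mu/k$.
\item \emph{Selection.} For each ordered pair of individuals, with genotypes $b$ and $b'$, a copy of the first replaces the second at rate $\gamma(|b|-|b'|)^+/N$.
\item \emph{Resampling.} The same replacement also occurs at rate $\kappa/N$.
\item \emph{Recombination.} Each individual is replaced at rate $\rho$ by an offspring $b\circ_Ab'$. The two parents $b,b'$ are drawn uniformly from the population and $A$ is drawn from $\pi$, all independently.
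\end{itemize}
By the symmetry between the parents, we may and do assume $\pi(A)=\pi(A^c)$. Let $\Xb_t$ be the mean fitness at time $t$. Our interest is in the \emph{rate of adaptation}
\begin{equation}\label{eq:speed}
v_N:=\lim_{t\to\infty}\Xb_t/t .
\end{equation}
This limit exists almost surely, is deterministic and does not depend on the initial state, see Lemma~\ref{l:speed}. For $\kappa>0$, let $v_N^{\rm as}$ be the corresponding rate without recombination. Theorem~\ref{thm:fixed} states that, for fixed $k$,
\begin{equation}\label{eq:law}
v_N\sim k\,v_N^{\rm as}\sim 2\gamma k\,\frac{\log N}{(\log\log N)^2}\qquad\text{as }N\to\infty .
\end{equation}

So each locus adapts, to leading order, as fast as the entire genome of an asexual population. This is not a consequence of fast mixing. The growth rates of coexisting genotypes differ by amounts of order $\log N/\log\log N$, while $\rho$ stays constant. The fate of an allele therefore depends strongly on its \emph{background}, that is, on the levels of its carriers at the other loci. Two effects have to be excluded: a good allele could be held back by a bad background, and a rare allele could hitchhike with a good one. Recombination removes the first effect at a cost which is only polynomial in $\log N$. For the second effect, we weight every individual with the future growth of its alleles. This weight anticipates the future, but on a logarithmic scale it can be approximated from a countable family of deterministic weights. Each of these leads to a supermartingale.

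Theorem~\ref{thm:many} allows the number of loci to grow with $N$. It shows that $v_N/v_N^{\rm as}$ is at least of order $k$ as long as $k\le(\log N/\log\log N)^2$. In this range there can be far more possible genotypes than individuals, and counting genotypes is of no use. Instead we treat the backgrounds as sites which the copies of an allele colonize through recombination. The descendants of the colonizers follow a linear equation in a random environment, and we control the fluctuations around this equation by Fourier analysis.

The asexual model has received much attention. Desai and Fisher~\cite{DF07} and Rouzine, Brunet and Wilke~\cite{RBW08} derived its speed heuristically. Yu, Etheridge and Cuthbertson~\cite{YEC10} proved a lower bound of order $(\log N)^{1-\eps}$. Kelly~\cite{Ke13} proved an upper bound of order $\log N/(\log\log N)^2$ and, in~\cite{Ke15}, a lower bound of this order for the maximal fitness on bounded time intervals. Durrett and Mayberry~\cite{DM11} and Schweinsberg~\cite{Sc17} obtained precise limit theorems for mutation rates which tend to zero. We take the logarithmic scale for population sizes from~\cite{DM11}, and equation~\eqref{eq:delay} below is an integrated form of the renewal equation in~\cite{Sc17}.

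With recombination, the rigorous results known to us concern two loci with one beneficial allele each, see Cuthbertson, Etheridge and Yu~\cite{CEY12}, Bossert and Pfaffelhuber~\cite{BP18} and Udomchatpitak~\cite{Ud20}. For many loci, Neher, Shraiman and Fisher~\cite{NSF10} and Weissman and Hallatschek~\cite{WH14} found, by non-rigorous methods, rates which grow logarithmically in $N$. The picture of an allele which survives by repeatedly changing its background is described in~\cite{NSF10}. These two papers concentrate on recombination rates which are large compared with the effect of one mutation. Theorem~\ref{thm:many} shows that logarithmic growth can fail if all rates are fixed and $N\to\infty$.

\section{Main results}\label{sec:main}

The rates $\mu,\gamma,\rho,\kappa$ never depend on $N$. Our first assumption says that the number of loci is fixed and that every combination of the parental alleles is possible.

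\begin{assumption}\label{a:fixed}
Neither $k$ nor $\pi$ depends on $N$, and $\pi(A)>0$ for every $A\subset\{1,\dots,k\}$.
\end{assumption}

This holds for free reassortment of $k$ chromosomes. It also holds for $k$ distinct loci on a chromosome with a Poisson process of crossovers. It fails if $k\ge3$ and there is at most one crossover per mating.

For $k=1$, a recombination event is just a resampling event. Hence the fitness values of the asexual population evolve as in our model with one locus, no resampling and recombination rate $\kappa$. In this way, the following theorem covers $v_N^{\rm as}$ as well, and its second assertion follows from the first.

\begin{theorem}\label{thm:fixed}
Assume~\ref{a:fixed}. Then
\[
\lim_{N\to\infty}\frac{(\log\log N)^2}{\log N}\,v_N=2\gamma k .
\]
In particular, if $\kappa>0$, then $v_N/v_N^{\rm as}\to k$ as $N\to\infty$.
\end{theorem}

Next we let $k$ and $\pi$ depend on $N$. We only require that a single locus can be moved to a new background at a reasonable rate.

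\begin{assumption}\label{a:many}
There is a constant $\alpha<\infty$ such that, for all large $N$,
\[
\pi_*:=\min_{1\le j\le k}\pi(\{j\})\ge(\log N)^{-\alpha}.
\]
\end{assumption}

This implies $k\le(\log N)^\alpha$. Conversely, let $k$ be bounded by a power of $\log N$. Then Assumption~\ref{a:many} holds for the horizontal transfer of one uniformly chosen locus, where $\pi_*\ge1/(2k)$. It also holds for equally spaced loci on a chromosome of fixed map length with Poisson crossovers, where $\pi_*$ is of order $k^{-2}$.

\begin{theorem}\label{thm:many}
Assume~\ref{a:many}. Then there are constants $c,C\in(0,\infty)$ such that, for all large $N$,
\[
c\,\min\Bigl\{k,\Bigl(\frac{\log N}{\log\log N}\Bigr)^2\Bigr\}
\le\frac{(\log\log N)^2}{\log N}\,v_N\le Ck^2 .
\]
In particular, $v_N\ge c(\log N)^3/(\log\log N)^4$ if $k\ge(\log N/\log\log N)^2$.
\end{theorem}

\begin{remark}
Under Assumption~\ref{a:many}, the ratio $v_N/v_N^{\rm as}$ is thus bounded if and only if $k$ is bounded. For unbounded $k$ the two bounds do not match, and we do not determine the exact order of $v_N$.
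\end{remark}

\section{Outline}\label{sec:outline}

Section~\ref{sec:stationary} provides estimates for the stationary population. They include the upper bound of Theorem~\ref{thm:many}. In Section~\ref{sec:limit}, we fix $k$ and pass to subsequential limits of the genotype counts on a logarithmic scale. We derive lower bounds for the growth of these limits. Section~\ref{sec:fixed} contains the complementary bound on hitchhiking, Lemma~\ref{l:hitch}, and the proof of Theorem~\ref{thm:fixed}. The lower bound of Theorem~\ref{thm:many} is proved in Section~\ref{sec:many}, which only relies on Section~\ref{sec:stationary}.

Throughout, $N$ is large and
\[
L:=\log N,\qquad a:=\log L,\qquad q:=L/a .
\]
The letters $c$ and $C$ denote positive finite constants which do not depend on $N$ and may change from line to line. Inequalities and maxima of vectors are understood coordinatewise, and $e_j$ is the $j$-th unit vector.

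\section{The stationary population}\label{sec:stationary}

Let $n_t(S)$ be the number of individuals with genotype in $S$ and let $p_t:=n_t/N$. For a function $f$ of the genotype, $\langle p_t,f\rangle$ has drift
\begin{equation}\label{eq:drift}
\begin{split}
&\gamma\bigl\langle p_t,(|\cdot|-\Xb_t)f\bigr\rangle+\frac\mu k\sum_j\bigl\langle p_t,f(\cdot+e_j)-f\bigr\rangle\\
&\qquad+\rho\Bigl(\sum_A\pi(A)\iint f(b\circ_Ab')\,p_t(db)\,p_t(db')-\langle p_t,f\rangle\Bigr).
\end{split}
\end{equation}
The last term vanishes if $f$ depends on one locus only. Denote by $B^j_t$, $\Xb^j_t$ and $H^j_t$ the lowest, the mean and the highest level at locus $j$. Let $X_t^*$ be the maximal fitness, and define
\[
Q_t:=X^*_t-\Xb_t,\qquad D_t:=\sum_j(H^j_t-B^j_t).
\]
By the \emph{shape} of the population we mean the configuration shifted by $-(B^j_t)_j$. The following regeneration argument is that of Section~4 in~\cite{YEC10}.

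\begin{lemma}\label{l:speed}
The shape has a unique stationary distribution, under which $D_0$ has finite moments of all orders. There are constants $v^j\ge0$ such that $\Xb^j_t/t\to v^j$ almost surely for every initial state. In stationarity, $\E(B^j_t-B^j_0)=v^jt$.
\end{lemma}

\begin{proof}
Mutation and recombination occur at a constant total rate, so the process does not explode. Pick a fittest individual. With a probability which is bounded below uniformly in the state, the only events in one unit of time apart from selection are the following: every other individual is replaced once by an offspring both of whose parents are the chosen individual. Selection does not remove individuals of maximal fitness, so the population is then monomorphic. Hence the return time of the shape to the monomorphic state has an exponential tail. During a cycle between two returns, $D_t$ and the increments of the levels are bounded by the number of mutations in this cycle. The assertions follow from the renewal reward theorem.
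\end{proof}

From now on the shape is stationary and $B^j_0=0$ for all $j$. We write $v:=v_N=\sum_jv^j$. Let $F$ be a function of the population such that $F-\sum_jB^j$ depends only on the shape and lies in $[0,D]$. By Lemma~\ref{l:speed} and Dynkin's formula,
\begin{equation}\label{eq:equivariant}
\text{the expected drift of $F$ is equal to $v$.}
\end{equation}
Recombination contributes to the upward drift of $X^*_t$ the amount
\[
J_t:=\rho N\sum_A\pi(A)\iint\bigl(|b\circ_Ab'|-X^*_t\bigr)^+p_t(db)\,p_t(db').
\]

\begin{lemma}\label{l:apriori}
There is a constant $C$, depending only on $\mu,\gamma,\rho,\kappa$, such that
\begin{gather}
\E Q_0^2\le C(1+Lv),\qquad \E J_0\le v+C\,\E Q_0,\label{eq:QJ}\\
v\le Ck^2L/a^2,\qquad \pi_*\,\E D_0\le Ck^2(q+av+\E Q_0).\label{eq:vD}
\end{gather}
Furthermore, there are random variables $\xi_j\ge0$ with $\P(\xi_j>z)\le e^{-z}$ such that
\begin{equation}\label{eq:H}
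H^j_t-H^j_0\le\frac2a\Bigl(L+\gamma\int_0^tQ_s\,ds+\mu\sqrt L\,t+\xi_j\Bigr)\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_x$ be the number of individuals of fitness at least $x$, and define $\Psi:=\sum_{x\ge1}\log(1+Y_x)$. Mutation and selection never decrease $Y_x$. For $1\le x\le X^*$, selection increases $Y_x$ at rate at least $\gamma Y_x(x-\Xb)^+$, and the $x$-th summand then gains at least $1/(3Y_x)$. So selection contributes at least $\gamma Q^2/6$ to the drift of $\Psi$.

Let $Z$ be the fitness of the newborn in a resampling or recombination event, and let $\E'$ be the expectation given the current state. Then $\E'Z=\Xb$. These events decrease $Y_x$ at rate $(\kappa+\rho)Y_x\P'(Z<x)$, with a loss of at most $1/Y_x$. The total rate of loss is at most
\[
(\kappa+\rho)\E'(X^*-Z)^+=(\kappa+\rho)\bigl(Q+\E'(Z-X^*)^+\bigr).
\]
The summands with $x>X^*$ gain at rate $(\kappa+\rho)N\log2\cdot\E'(Z-X^*)^+$. Thus $\Psi$ has drift at least $\gamma Q^2/6-(\kappa+\rho)Q$. Now~\eqref{eq:equivariant} with $F=\Psi/\log(1+N)$ gives the first bound in~\eqref{eq:QJ}.

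The maximum $X^*$ decreases only if a unique fittest individual is replaced. This has rate at most $\kappa+\rho$, and the decrease is at most $QN/(N-1)$. So~\eqref{eq:equivariant} with $F=X^*$ gives the second bound in~\eqref{eq:QJ}.

Let $f(b):=e^{ab_j/2}$. By~\eqref{eq:drift}, $\langle p_t,f\rangle\exp(-\gamma\int_0^tQ_s\,ds-\mu\sqrt L\,t)$ is a supermartingale. The maximal inequality yields~\eqref{eq:H}. Take expectations, divide by $t$ and let $t\to\infty$ to obtain
\[
v\le\frac{2k}a\bigl(\gamma\E Q_0+\mu\sqrt L\bigr)\le\frac{Ck}{a}\sqrt{L(1+v)} .
\]
This implies the first bound in~\eqref{eq:vD}.

Set $U^j:=H^j-\Xb^j$ and $U:=\sum_jU^j$. With probability at least $\pi_*/N$, a recombination event has $A=\{j\}$ and a first parent of level $H^j$. The offspring then has expected fitness $\Xb+U^j$. By Jensen's inequality, $J\ge\rho\pi_*(U^j-Q)$. Therefore $\pi_*\E U_0\le Ck(v+\E Q_0)$.

An individual with $b_j\le\ell$ has fitness at most $\Xb+U+\ell-\Xb^j$. Consequently,
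\[
\sum_{\ell\ge0}2^{-\ell}\,n_t(b_j\le\ell)\exp\Bigl(\gamma\int_0^t(\Xb^j_s-U_s-\ell)\,ds\Bigr)
\]
has expectation at most $2N$. Keep only the summand $\ell=B^j_t$ and apply Jensen's inequality. Since $\E\Xb^j_s\ge\E\Xb^j_0$, we get
\[
\gamma t\,\E(\Xb^j_0-U_0)\le\log(2N)+(\gamma t+\log2)\,v^jt .
\]
The choice $t=a$ gives $\E(\Xb^j_0-B^j_0)\le\E U_0+C(q+av^j)$. Summation over $j$ completes the proof of~\eqref{eq:vD}.
\end{proof}

For $W>0$, define
\begin{equation}\label{eq:zeta}
\zeta:=\inf\Bigl\{t\ge0:\sum_jH^j_t>W\Bigr\},\qquad\Lambda:=\mu+\kappa+\rho+\gamma W,\qquad\delta:=\frac1{4\Lambda}.
\end{equation}
Before time $\zeta$, each individual mutates or is replaced at rate at most $\Lambda$. The next lemma describes what happens within a time step of length $\delta$.

\begin{lemma}\label{l:short}
Fix $\eps>0$, $s\ge0$, $j$, $A$ and two sets $S,S'$ of genotypes. Outside an event of probability at most $C\exp(-cN^\eps)$, each of the inequalities
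\begin{align}
\inf_{s\le t\le s+\delta}n_t(S)&\ge n_s(S)/2,\label{eq:stay}\\
n_{s+\delta}(S+e_j)&\ge\frac{\mu\delta}{8k}\,n_s(S),\label{eq:mutate}\\
n_{s+\delta}(S\circ_AS')&\ge\frac{\rho\pi(A)\delta}{16N}\,n_s(S)\,n_s(S')\label{eq:recombine}
\end{align}
holds provided that $s+\delta<\zeta$ and that its right-hand side is at least $N^\eps$.
\end{lemma}

\begin{proof}
Condition on the state at time $s$. The number of individuals in $S$ at time $s$ which mutate or are replaced before $(s+\delta)\wedge\zeta$ is dominated by a Poisson variable with mean $n_s(S)/4$. This gives~\eqref{eq:stay}, for $S$ and for $S'$.

Let $y$ be the right-hand side of~\eqref{eq:mutate} or of~\eqref{eq:recombine}. As long as the parental classes have not been halved, individuals of the required kind are created at rate at least $4y/\delta$. Thin these events to rate $4y/\delta$. By the tail bounds for the Poisson distribution, between $3y$ and $5y$ individuals are created. They are lost at rate at most $5y\Lambda$, so at most $2y$ of them are lost. Each of these statements fails with probability at most $Ce^{-cy}$.
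\end{proof}

\section{Limits on the logarithmic scale}\label{sec:limit}

In this section and in the next one we assume~\ref{a:fixed}. We measure levels in units of $q$ and time in units of $a/\gamma$. So the genotype $b$ has \emph{type} $x=b/q$. Define
\[
u_N(t,x):=\frac1L\log n_{at/\gamma}(qx),\qquad m_N(t):=\frac1q\Xb_{at/\gamma},\qquad I_N(t):=\int_0^tm_N(s)\,ds,
\]
and write $p^N_t$ for the empirical distribution of the types at rescaled time $t$. In these units, selection makes the type $x$ grow at rate $L(|x|-m_N(t))$, and a mutation has size $1/q$. Note that $N^{1/q}=L$.

Let $R_N(t):=q^{-1}\sum_j\sup_{s\le at/\gamma}(H^j_s-H^j_0)$. Lemma~\ref{l:apriori} implies $v\le CL/a^2$ and $\E Q_0^2\le Cq^2$, and then
\begin{equation}\label{eq:tight}
\E D_0\le Cq,\qquad \E R_N(t)^2\le C(1+t)^2 .
\end{equation}
All types which occur up to time $t$ satisfy $|x|\le D_0/q+R_N(t)$. We use~\eqref{eq:zeta} with $W=L$. Then $\zeta/a\to\infty$ in probability, and at most $(L+1)^k=N^{o(1)}$ genotypes can occur before $\zeta$.

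Let $\Gamma_N$ be the closure of $\{(t,x,z):0\le z\le u_N(t,x)\}$ in $(0,\infty)\times\R^k\times[0,1]$. The closed subsets of this space form a compact metrizable space under Kuratowski convergence. By~\eqref{eq:tight}, the triples
\[
\bigl(\Gamma_N,\ I_N,\ (D_0/q+R_N(n))_{n\in\N}\bigr)
\]
are tight, where we use locally uniform convergence for $I_N$. We fix a subsequence along which they converge in distribution. By Skorokhod's representation, we may realize the populations on one probability space such that the convergence is almost sure. Denote the limits of $\Gamma_N$ and $I_N(t)$ by $\Gamma$ and $\int_0^tm(s)\,ds$. The function $m$ is locally bounded, and
\[
u(t,x):=\sup\{z:(t,x,z)\in\Gamma\}\in[0,1]\cup\{-\infty\}
\]
is upper semicontinuous. On bounded time intervals, all types lie in a random bounded set which does not depend on $N$.

Suppose that each of countably many statements has probability tending to one. Along a further subsequence, each of them then holds for all large $N$ almost surely. We will pass to such subsequences without mention. This does not affect $u$ or $m$.

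\begin{lemma}\label{l:rules}
Almost surely, the following holds for all $t'>t>0$ and all $x,x',j,A$.
\begin{enumerate}
\item[(a)] If $u(t,x)+\int_t^s(|x|-m(r))\,dr>0$ for all $s\in[t,t']$, then
\[
u(t',x)\ge u(t,x)+\int_t^{t'}(|x|-m(r))\,dr.
\]
\item[(b)] If $0\le y<u(t,x)$, then $u(t,x+ye_j)\ge u(t,x)-y$.
\item[(c)] If $u(t,x)+u(t,x')>1$, then $u(t,x\circ_Ax')\ge u(t,x)+u(t,x')-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In original time and before $\zeta$, the number $n$ of copies of a genotype $b$ increases by one at rate at least $\beta n$ and decreases by one at rate at most $dn$. Here $\beta,d\le\Lambda$ and $\beta-d=\gamma(|b|-\Xb)-\mu-\rho$. For $n\ge2$, the drift of $1/n$ is thus at most $(d-\beta+3\Lambda/n)/n$.

Fix $\eps>0$ and a stopping time $\sigma$, and put $x=b/q$. By the maximal inequality for supermartingales, with probability at least $1-N^{-\eps}$,
\[
u_N(s,x)\ge u_N(\sigma,x)+\int_\sigma^s\bigl(|x|-m_N(r)-Ca/L\bigr)\,dr-\eps
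\]
holds for $s\ge\sigma$, up to and including the first time at which $u_N(s,x)<\eps$ or $\zeta$ is reached. We apply this to all genotypes with $|b|\le L$ and to all positive rationals $\eps,z,t_0$, where $\sigma$ is the first time after $t_0$ at which $u_N(\cdot,x)\ge z$.

In the situation of (a), choose $(t_N,x_N)\to(t,x)$ with $u_N(t_N,x_N)\to u(t,x)$. If $t_0<t$ and $z<u(t,x)$, then the stopping time belonging to $x_N$ lies in $[t_0,t_N]$ for large $N$. Letting $t_0\uparrow t$, $z\uparrow u(t,x)$ and $\eps\downarrow0$, we obtain
\begin{equation}\label{eq:persist}
\liminf_{N\to\infty}u_N(s,x_N)\ge u(t,x)+\int_t^s(|x|-m(r))\,dr,\qquad s\in(t,t'].
\end{equation}
This proves (a).

For (b), use~\eqref{eq:persist} at a rational time $s>t$ close to $t$, and then apply~\eqref{eq:mutate} successively $\lfloor yq\rfloor$ times. Each step lowers the logarithmic size by at most $L^{-1}\log(8k/(\mu\delta))=(1+o(1))/q$, and all steps together take rescaled time $o(1)$. The exceptional probabilities in Lemma~\ref{l:short} can be summed over all genotypes and all steps. Now let $s\downarrow t$ and use upper semicontinuity. Part (c) follows in the same way from~\eqref{eq:recombine}.
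\end{proof}

The types with $u(t,x)=1$ make up the bulk of the population. There is at least one such type because there are only $N^{o(1)}$ genotypes. They form a compact set which, by Lemma~\ref{l:rules}(c), is closed under maxima. So there is a greatest one, which we denote by $h(t)$. The coordinates of $h$ are upper semicontinuous. Furthermore, define
\[
\G:=\text{closure of }\bigl\{(t,x,z):0<z\le u(t,x')\text{ for some }x'\ge x\bigr\}
\]
in $(0,\infty)\times\R^k\times[0,1]$. This set describes the established types. It is stable under decreasing $x$ or $z$.

\begin{lemma}\label{l:bulk}
Almost surely, the following holds.
\begin{enumerate}
\item[(a)] If $t_N\to t>0$, then $\limsup m_N(t_N)\le|h(t)|$. Moreover, $m_N\to|h|$ in $L^1$ on bounded intervals.
\item[(b)] If $(t,x,z)\in\G$, $0\le y\le z$ and $t'>t$, then $\G$ contains the points
\[
(t,x+ye_j,z-y)\quad\text{and}\quad\Bigl(t',\,x,\,z+\sum_i\int_t^{t'}(x_i-h_i(s))^+ds\Bigr).
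\]
In particular, the last coordinate of the second point is at most one.
\item[(c)] The function $h$ is nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_N\to t$ and $\eta>0$. By the definition of $h$ and by compactness, the types with $x_i\ge h_i(t)+\eta$ for some $i$ have $u_N(t_N,x)$ bounded away from one. Thus
\begin{equation}\label{eq:below}
p^N_{t_N}\bigl(x_i\ge h_i(t)+\eta\text{ for some }i\bigr)\to0 .
\end{equation}
This gives the first claim of (a), and hence $m\le|h|$ almost everywhere. Lemma~\ref{l:rules}(a) with $x=h(t)$ shows $\int_t^s(|h(t)|-m(r))\,dr\le0$ for $s>t$ close to $t$. So $m=|h|$ almost everywhere. Now $(m_N-|h|)^+\to0$ boundedly and the integrals of $m_N-|h|$ tend to zero. This proves (a).

The first point in (b) lies in $\G$ by Lemma~\ref{l:rules}(b). For the second point we may assume $0<z\le u(t,x)$, by continuity and monotonicity. Choose partitions of $[t,t']$ such that the step functions $h^{(n)}$, which take the value of $h$ at the left endpoints, converge to $h$ in $L^1$. Such partitions exist, as one sees by shifting a uniform grid at random.

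Start with the type $x$. At each partition point $r$, replace the current type by its maximum with $h(r)$. By Lemma~\ref{l:rules}(c), this does not decrease $u$ as long as $u$ is positive. Between the partition points, apply Lemma~\ref{l:rules}(a). Up to time $s$, the value of $u$ increases by at least
\[
\int_t^s\bigl(|x\vee h^{(n)}(r)|-|h(r)|\bigr)\,dr .
\]
This converges, uniformly in $s$, to $\sum_i\int_t^s(x_i-h_i(r))^+dr\ge0$. So positivity is maintained for large $n$, and (b) follows.

Finally, (b) applied to $(t,h(t),1)$ gives $(t',h(t),1)\in\G$. By compactness, $u(t',x')=1$ for some $x'\ge h(t)$. This is (c).
\end{proof}

Lemma~\ref{l:rules} says nothing about types with only $N^{o(1)}$ copies. The next lemma shows that, at a typical time, such types do not lie outside of $\G$.

\begin{lemma}\label{l:stray}
Along a subsequence, the following holds almost surely for Lebesgue-almost every $t>0$. If the types $x_N$ are present at time $t$ and if $(x,z)$ is a limit point of $(x_N,u_N(t,x_N))$, then $(t,x,z)\in\G$.
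\end{lemma}

\begin{proof}
Let $[t_1,t_2]\subset(0,\infty)$ be an interval and let $O\subset\R^k$ be a bounded open box, both with rational corners. Put $\theta:=\inf_{x\in O}\sum_ix_i$. We call this pair \emph{void} if $u\le0$ on $[t_1,t_2]\times\bar O$ and $|h(t_2)|<\theta$. In the $N$-th population, we call a time \emph{exposed} for $O$ if there are a set $A$ and an individual such that, for at least half of the choices of the second parent, the offspring has its type in $O$. We first show that, on the event that the pair is void, the Lebesgue measure of the exposed times in $[t_1,t_2]$ tends to zero in probability.

Fix $\eps,\eta,K>0$ and let $Y$ be the number of individuals with type in $O$. Let $\sigma$ be the first time in $[t_1,t_2]$ at which $Y\ge N^\eps$, $m_N>\theta-\eta$ or $\sum_jH^j>Kq$, with $\sigma:=t_2$ if there is none. Between $t_1$ and $\sigma$, and in original time units, $Y$ increases at rate at least $\beta Y$ and decreases at rate at most $dY$, where
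\[
\beta-d\ge\gamma\eta q-\mu-\rho,\qquad\beta\le\kappa+\gamma Kq .
\]
So $\beta\ge cq$ and $d\le\lambda\beta$ for a constant $\lambda\in(0,1)$. The constants in this step depend on $\eta$ and $K$ but not on $\eps$. At an exposed time with $Y=0$, the process $Y$ jumps to one at rate at least $\frac\rho2\min_A\pi(A)$.

The bounded process $1-\lambda^Y$ has nonnegative drift, and its drift is at least $c$ at exposed times with $Y=0$. The expected original time spent in such states is therefore at most $C$. For a large constant $y_0$, the process $\log(y_0+Y)$ has drift at least
\[
Y\Bigl(\frac{\beta}{y_0+Y+1}-\frac{d}{y_0+Y-1}\Bigr)\ge cq\,\mathbf 1_{Y\ge1}.
\]
So the expected original time with $Y\ge1$ is at most $C(\eps L+1)/q$. After rescaling, the exposed times in $[t_1,\sigma]$ have expected measure at most $C\eps+o(1)$. If the pair is void, and if $\eta$ is small and $K$ is large enough, then $\sigma=t_2$ for every $\eps$ and all large $N$. Here we used Lemma~\ref{l:bulk}(a). Letting $\eps\to0$ proves the claim.

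Along a subsequence, we thus have two properties for almost all $(\omega,t)$. First, for every void pair with $t\in[t_1,t_2]$, the time $t$ is exposed for only finitely many $N$. Second, $m_N(t)\to|h(t)|$, which together with~\eqref{eq:below} implies that $p^N_t$ converges to the point mass at $h(t)$.

Suppose that a limit point satisfies $(t,x,z)\notin\G$ at such a time. Then $z=0$, and $x':=x\vee h(t)$ satisfies $(t,x',0)\notin\G$. In particular $x'\ne h(t)$, so $|x'|>|h(t)|$. Since $\G$ is closed and $h$ is upper semicontinuous, there is a void pair with $t\in[t_1,t_2]$ and $x'\in O$. But a carrier of $x_N$ together with $A=\{i:x_i>h_i(t)\}$ shows that $t$ is exposed for infinitely many $N$. This is a contradiction.
\end{proof}

\section{The speed of a single locus. Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

By Lemma~\ref{l:bulk}(b), the logarithmic size of an established type plus the future growth of its alleles is at most one. The following lemma is a converse. If this sum stays below one for all types of level at least $y$, then the bulk cannot pass the level $y$ in less than one unit of time.

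\begin{lemma}\label{l:hitch}
For almost every $t_0>0$, the following holds almost surely for all $j$ and all $y\in\R$. If
\begin{equation}\label{eq:margin}
\sup\Bigl\{z+\sum_i\int_{t_0}^{t_0+1}(x_i-h_i(s))^+ds:\ (t_0,x,z)\in\G,\ x_j\ge y\Bigr\}<1,
\end{equation}
where $\sup\emptyset=-\infty$, then $h_j(t)\le y$ for all $t<t_0+1$.
\end{lemma}

\begin{proof}
Fix a time $t_0$ at which the conclusion of Lemma~\ref{l:stray} holds almost surely. It suffices to consider rational $y$. Fix $t_0<T'<T<t_0+1$. For a function $g\colon[t_0,T]\to\R^k$, define
\[
\varphi^g(t,x):=\sum_i\int_t^T(x_i-g_i(s))^+ds .
\]
Given $\eta\in(0,T-T')$, choose a nondecreasing step function $g$, with rational values and rational jump times, such that
\begin{equation}\label{eq:g}
h_i(s+\eta)+\eta\le g_i(s)\le h_i(s+2\eta)+2\eta\qquad\text{for all }i\text{ and }s .
\end{equation}
This choice is random, but it is made from a fixed countable family. Since $h$ is monotone, $\int_{t_0}^T(|g|-|h|)\,ds=O(\eta)$ and $0\le\varphi^h-\varphi^g=O(\eta)$, with random constants.

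If $t\le T'$ and $\varphi^g(t,x)>0$, then $x_i>g_i(t)$ for some $i$, and~\eqref{eq:g} yields $\varphi^g(t,x)\le\varphi^h(t,x)-\eta^2$. As there are only $N^{o(1)}$ types, we obtain the following implication. For any sets $S_N(t)$ of types,
\begin{equation}\label{eq:partner}
\begin{split}
&\limsup_{N\to\infty}\ \sup_{t\in[t_0,T']}\ \sup_{x\in S_N(t)}\bigl(u_N+\varphi^h\bigr)(t,x)\le1\\
&\qquad\Longrightarrow\quad\sup_{t\in[t_0,T']}\sum_{x\in S_N(t)}p^N_t(x)N^{\varphi^g(t,x)}\le2\ \text{ for large }N .
\end{split}
\end{equation}

For the moment, let $g$ be a deterministic member of the countable family and let $\lambda\in[0,t_0+1-T)$ be rational. Define
\[
f_t(x):=N^{\varphi^g(t,x)+\lambda(x_j-y)^+},\qquad\Theta_t:=\langle p^N_t,f_t\rangle .
\]
We estimate the drift of $\Theta$ in rescaled time by means of~\eqref{eq:drift}. Selection and the time derivative of $f_t$ contribute
\[
L\Bigl\langle p^N_t,\Bigl(|x|-m_N(t)-\sum_i(x_i-g_i(t))^+\Bigr)f_t\Bigr\rangle\le L\bigl(|g(t)|-m_N(t)\bigr)\Theta_t .
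\]
A mutation multiplies $f_t$ by at most $L^{T-t_0+\lambda}$, and this exponent is less than one. So mutation contributes at most $o(L)\Theta_t$. Suppose that recombination contributes at most $Ca\Theta_t$ before a stopping time $\sigma$. Then the maximal inequality shows that, with probability at least $1-1/L$,
\begin{equation}\label{eq:Theta}
\frac1L\log\frac{\Theta_t}{\Theta_{t_0}}\le\int_{t_0}^t\bigl(|g(s)|-m_N(s)\bigr)\,ds+o(1)\qquad\text{for all }t\in[t_0,\sigma\wedge T'] .
\end{equation}
There are only countably many pairs $(g,\lambda)$. Hence~\eqref{eq:Theta} holds for each of them for all large $N$, and we may afterwards insert random choices. We use this twice.

First let $\lambda=0$, and let $S_N(t)$ be the set of types with at least $N^{1/3}$ copies. Recombination events with both parents outside of $S_N(t)$ occur at rate at most $N^{-1/3+o(1)}$ before $\zeta$. With probability tending to one there is none up to time $T$, and we set $\Theta$ equal to zero from the first such event on. Since $\varphi^g(t,x\circ_Ax')\le\varphi^g(t,x)+\varphi^g(t,x')$, the other recombination events contribute at most
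\[
\frac{2\rho a}\gamma\,\Theta_t\sum_{x\in S_N(t)}p^N_t(x)N^{\varphi^g(t,x)}
\]
to the drift. Let $\sigma$ be the first time after $t_0$ at which this sum exceeds two.

Now choose $g$ as in~\eqref{eq:g}. All limit points of $(t,x,u_N(t,x))$ with $x\in S_N(t)$ lie in $\G$. So Lemma~\ref{l:bulk}(b) and~\eqref{eq:partner} imply $\sigma\ge T'$ for large $N$. Lemma~\ref{l:stray} and Lemma~\ref{l:bulk}(b) give $\Theta_{t_0}\le N^{o(1)}$. By~\eqref{eq:Theta} and Lemma~\ref{l:bulk}(a), we have $\Theta_t\le N^{O(\eta)+o(1)}$ on $[t_0,T']$. Letting $\eta\to0$, we see that the premise of~\eqref{eq:partner} holds even if $S_N(t)$ is the set of all types.

Next let $\lambda>0$. An offspring has the level of one of its parents at locus $j$. Therefore recombination contributes at most $(\rho a/\gamma)\Theta_t\langle p^N_t,N^{\varphi^g(t,\cdot)}\rangle$. Let $\sigma$ be the first time after $t_0$ at which the last factor exceeds two. For $g$ as in~\eqref{eq:g}, the first step and~\eqref{eq:partner} give $\sigma\ge T'$ for large $N$.

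Assume~\eqref{eq:margin}. If $\lambda$ is small enough, then $z+\varphi^h(t_0,x)+\lambda(x_j-y)^+\le1$ for all $(t_0,x,z)\in\G$. So Lemma~\ref{l:stray} again gives $\Theta_{t_0}\le N^{o(1)}$, and~\eqref{eq:Theta} gives $\Theta_t\le N^{O(\eta)+o(1)}$ on $[t_0,T']$. For $t\in(t_0,T')$, choose $(t_N,x_N)\to(t,h(t))$ with $u_N(t_N,x_N)\to1$. It follows that $\lambda(h_j(t)-y)^+=O(\eta)$. Let $\eta\to0$, and then let $T'\uparrow t_0+1$ along a sequence. Since $h$ is nondecreasing, this proves the lemma.
\end{proof}

We can now identify the motion of the bulk.

\begin{lemma}\label{l:delay}
Almost surely, for every $j$,
\begin{equation}\label{eq:delay}
h_j(t+1)=1+\int_t^{t+1}h_j(s)\,ds,\qquad t>0,
\end{equation}
and $h_j(t)/t\to2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $j$ and define the front and its lead over the future bulk by
\[
M(t):=\max\{x_j:(t,x,0)\in\G\},\qquad r(t):=M(t)-\int_t^{t+1}h_j(s)\,ds .
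\]
By Lemma~\ref{l:bulk}(b), $M$ is nondecreasing, $r\le1$, and $x_j+z\le M(t)$ for $(t,x,z)\in\G$. The same lemma gives $M(t')\ge M(t)+\int_t^{t'}(M(t)-h_j(s))\,ds$. Summing over finer and finer partitions, we get
\begin{equation}\label{eq:front}
M(t')-M(t)\ge\int_t^{t'}\bigl(M(s)-h_j(s)\bigr)\,ds,\qquad t'>t .
\end{equation}
Lemma~\ref{l:hitch} with $y>M(t_0)$ shows that $h_j(t+1)\le M(t)$ for almost every $t$. Therefore
\begin{equation}\label{eq:r}
r(t')-r(t)\ge\int_t^{t'}\bigl(M(s)-h_j(s+1)\bigr)\,ds\ge0 .
\end{equation}

The shape of the population is stationary. Thus a time shift of $\Gamma_N$ has the law of $\Gamma_N$, up to a random translation of the types which is tight by~\eqref{eq:tight}. This property passes to $\Gamma$. Since $r$ is not affected by translations, the law of $r(t)$ does not depend on $t>0$. Being nondecreasing, $r$ is almost surely constant in $t$.

It follows that $M$ is locally Lipschitz continuous and that~\eqref{eq:front} and~\eqref{eq:r} are equalities. As $h_j$ is monotone, we conclude
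\begin{equation}\label{eq:exact}
h_j(t+1)=M(t)\ \text{ for all }t>0,\qquad M'=M-h_j\ \text{ almost everywhere}.
\end{equation}
So the front gains nothing from the other loci. We deduce that the types near the front cannot have good backgrounds. Let $(t,x,z)\in\G$ and let $w$ solve
\[
w'(s)=w(s)-h_j(s)+\sum_{i\ne j}(x_i-h_i(s))^+,\qquad w(t)=x_j+z .
\]
Apply the two rules of Lemma~\ref{l:bulk}(b) alternately along a fine partition, each time converting all of the growth into mutations at locus $j$. This is an Euler scheme for the equation with $(w-h_j)^+$ in place of $w-h_j$. Hence $M\ge w$ on $[t,\infty)$. By~\eqref{eq:exact},
\[
0\le e^{-1}(M-w)(t+1)=M(t)-x_j-z-\sum_{i\ne j}\int_t^{t+1}e^{t-s}(x_i-h_i(s))^+ds .
\]
Moreover, $\int_t^{t+1}(x_j-h_j(s))^+ds\le r$, because both $x_j$ and $h_j(s)$ are at most $M(t)$. Together these give
\[
z+\sum_i\int_t^{t+1}(x_i-h_i(s))^+ds\le r+e\,\bigl(M(t)-x_j\bigr).
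\]

Suppose that $r<1$. Then~\eqref{eq:margin} holds at time $t$ with $y:=M(t)-(1-r)/3$. For almost every $t$, Lemma~\ref{l:hitch} yields $h_j\le y<M(t)$ on $(0,t+1)$. But by~\eqref{eq:exact}, $h_j$ is continuous at $t+1$ with value $M(t)$. So $r=1$, which is~\eqref{eq:delay}.

Integrating~\eqref{eq:delay} over $t\in[1,T]$ shows that $\int_0^1s\,h_j(T+s)\,ds-T$ does not depend on $T$. The integral lies between $h_j(T)/2$ and $h_j(T+1)/2$. Thus $h_j(T)/T\to2$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:fixed}}]
Let $\hat v_N:=a^2v_N/(\gamma L)$ be the rate of adaptation in rescaled units. By stationarity, $\E I_N(t)=\hat v_Nt^2/2+t\,\E m_N(0)$. Furthermore, $0\le m_N(0)\le D_0/q$ and $0\le I_N(t)\le t(D_0/q+R_N(t))$. So~\eqref{eq:tight} implies
\[
\Bigl|\frac{\hat v_N}2-\E\Bigl[\frac{I_N(t)}{t^2}\wedge K\Bigr]\Bigr|\le\frac Ct+\frac CK\qquad\text{for }t,K\ge1 .
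\]
Along our subsequence, $I_N(t)\to\int_0^t|h(s)|\,ds$. By Lemma~\ref{l:delay}, this limit divided by $t^2$ tends to $k$. Letting $N$, $t$ and $K$ tend to infinity in this order gives $\hat v_N\to2k$. Every subsequence contains one to which the argument applies, and the theorem follows.
\end{proof}

\section{Many loci. Proof of Theorem~\ref{thm:many}}\label{sec:many}

In this section we assume~\ref{a:many} and return to the original units. We say \emph{with high probability} for probability tending to one. By Lemma~\ref{l:apriori}, the quantities $v$, $\E Q_0$, $\E J_0$ and $\E D_0$ are bounded by a power of $L$. In view of~\eqref{eq:H}, we may fix a power $W$ of $L$ such that, with high probability,
\begin{equation}\label{eq:W}
\sup_{t\le L}\sum_jH^j_t\le W-L .
\end{equation}
Recall $\zeta$, $\Lambda$ and $\delta$ from~\eqref{eq:zeta}. The multiples of $\delta$ in $[0,L]$ are called \emph{grid times}. For $t<\zeta$, all levels are integers in $[0,W]$, so that
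\begin{equation}\label{eq:mean}
p_t\bigl(b_j\ge\lfloor\Xb^j_t\rfloor\bigr)\ge\frac1{W+1},\qquad p_t\bigl(b_j\le\lceil\Xb^j_t\rceil\bigr)\ge\frac1{W+1}.
\end{equation}

\subsection{The linear equation for the backgrounds}

Fix a locus $j$ and an integer $\ell\in[0,W]$. The background $y\in\Z^{k-1}$ of a genotype is obtained by deleting its $j$-th coordinate. We write $|y|$ for the sum of the coordinates of $y$, and $\tilde p_t$ for the distribution of the backgrounds in the population. Let $\Delta$ be the $4W$-periodic function which agrees with the absolute value on $[-2W,2W]$. Define
\begin{align*}
V_t(y)&:=\gamma Q_t-\gamma\Delta\bigl(X^*_t-\ell-|y|\bigr),\\
G_tf(y)&:=V_t(y)f(y)+\frac\mu k\sum_{i\ne j}\bigl(f(y+e_i)-f(y)\bigr)\\
&\qquad+\rho\sum_{A\ni j}2\pi(A)\int\bigl(f(y\circ_Ay')-f(y)\bigr)\,\tilde p_t(dy').
\end{align*}
If $t<\zeta$ and $0\le\ell+|y|\le X_t^*$, then $V_t(y)=\gamma(\ell+|y|-\Xb_t)$. This is the growth rate of an individual with level $\ell$ and background $y$.

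For each realization of the population, let $P_{s,t}$ be the propagator of the linear equation $\dot\nu_t=\nu_tG_t$. It is positive, and
\begin{equation}\label{eq:Pupper}
P_{s,t}1\le\exp\Bigl(\gamma\int_s^tQ_r\,dr\Bigr).
\end{equation}
The summand $A=\{j\}$ replaces the entire background by a fresh sample from $\tilde p_t$. In the Feynman--Kac expansion of $P_{s,t}$, keep only the paths whose first jump is of this kind and occurs before $s+\delta$. Since $V\ge-2\gamma W$ and $(2\gamma W+\mu+\rho)\delta\le1/2$, we obtain
\begin{equation}\label{eq:Plower}
P_{s,t}1(y)\ge\rho\pi_*\int_s^{s+\delta}\tilde p_rP_{r,t}1\,dr\qquad\text{for all }y\text{ and }t\ge s+\delta .
\end{equation}

Let $S$ be a set of levels and let $w_t\in(0,1]$ be a deterministic smooth weight. Define $\nu_t$ as $w_t$ times the counting measure of the backgrounds of the individuals with $b_j\in S$. Write its semimartingale decomposition as
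\[
d\nu_t=(\nu_tG_t+\chi_t)\,dt+d\mathcal M_t .
\]
This defines the signed measure $\chi_t$. Let $Z_{s,t}$ solve $dZ_{s,t}=Z_{s,t}G_t\,dt+d\mathcal M_t$ with $Z_{s,s}=0$. Then, pathwise,
\begin{equation}\label{eq:duhamel}
\nu_t(1)=\nu_sP_{s,t}1+\int_s^t\chi_rP_{r,t}1\,dr+Z_{s,t}(1).
\end{equation}
The propagator depends on the noise $\mathcal M$, so the last term is not a martingale. Nevertheless it satisfies the bound which one would expect for a martingale, with no dependence on the number of possible backgrounds.

\begin{lemma}\label{l:fourier}
For all $s\le t$,
\[
\E\Bigl[\exp\Bigl(-2\gamma\int_s^tQ_r\,dr\Bigr)Z_{s,t}(1)^2;\ t<\zeta\Bigr]\le4\Lambda N(t-s).
\]
\end{lemma}

\begin{proof}
Consider the characters $E_\xi(y):=e^{\mathrm i\xi\cdot y}$, $\xi\in\R^{k-1}$. The Fourier series of the triangular wave has the form $\Delta(x)=\sum_nc_n(1-e^{\mathrm i\omega_nx})$ with summable coefficients $c_n\ge0$. Furthermore, $E_\xi(y\circ_Ay')=E_{\xi1_A}(y)E_{\xi1_{A^c}}(y')$. Consequently,
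\[
G_tE_\xi=\bigl(\gamma Q_t+\lambda(\xi)\bigr)E_\xi+\sum_n\theta_n\bigl(\beta_{n,t}(\xi)E_{\tau_n(\xi)}-E_\xi\bigr).
\]
Here $\lambda(\xi)$ comes from mutation and has nonpositive real part. The weights $\theta_n\ge0$ and the maps $\tau_n$ are deterministic, and $\theta:=\sum_n\theta_n<\infty$. The factors $\beta_{n,t}(\xi)$ are adapted and have modulus at most one.

Set $U_t(\xi):=\exp(-\gamma\int_s^tQ_r\,dr)Z_{s,t}(E_\xi)$. Before $\zeta$, events occur at rate at most $\Lambda N$, and each of them changes $U_t(\xi)$ by at most two. By the inequality $2\operatorname{Re}(\bar z\beta z')\le|z|^2+|z'|^2$ for $|\beta|\le1$, the drift of $|U_t(\xi)|^2$ is at most
\[
\sum_n\theta_n\bigl(|U_t(\tau_n(\xi))|^2-|U_t(\xi)|^2\bigr)+4\Lambda N .
\]
Killing at time $\zeta$ only decreases this process. The function $F(t):=\sup_\xi\E[|U_t(\xi)|^2;t<\zeta]$ is locally bounded, since $G_t$ and the jump rates are bounded before $\zeta$. It satisfies
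\[
e^{\theta t}F(t)\le\int_s^te^{\theta r}\bigl(\theta F(r)+4\Lambda N\bigr)\,dr .
\]
Gronwall's inequality gives $F(t)\le4\Lambda N(t-s)$. The assertion is the case $\xi=0$.
\end{proof}

\subsection{Growth of a good allele}

Let $Y^{j,\ell}_t:=n_t(b_j\ge\ell)$. The next lemma says that a large class grows as if its backgrounds were typical. It loses only a power of $L$ in the time which the fittest individuals need to grow by a power of $N$.

\begin{lemma}\label{l:growth}
There is a constant $c_1\ge1$ such that the following holds with high probability. For all $j$, all integers $\ell\in[0,W]$ and all grid times $s<t$ with
\begin{equation}\label{eq:cycle}
\gamma\int_s^tQ_r\,dr\le\frac L{20}\qquad\text{and}\qquad\inf_{s\le r\le t}Y^{j,\ell}_r\ge N^{2/3},
\end{equation}
we have
\[
Y^{j,\ell}_t\ge L^{-c_1}\,Y^{j,\ell}_s\exp\bigl(\gamma(t-s)(\ell-\Xb^j_t-1)^+\bigr).
\]
\end{lemma}

\begin{proof}
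We work on the event~\eqref{eq:W}. Fix $j,\ell,s,t$ and an integer $\ell'\in[0,\ell]$, and write $Y:=Y^{j,\ell}$. The number of such choices is bounded by a power of $L$. So for each of them we may discard an event of probability $N^{-c}$. Assume~\eqref{eq:cycle}.

First take $S=[\ell,\infty)$ and $w\equiv1$. An individual in this class has growth rate at least $V_r(y)$, and mutation at locus $j$ only adds to the class. So $\chi_r\ge0$ by~\eqref{eq:drift}. By Lemma~\ref{l:fourier} and Markov's inequality, we may assume $|Z_{s,t}(1)|\le N^{3/5}$. Then~\eqref{eq:Plower} and~\eqref{eq:duhamel} give
\begin{equation}\label{eq:class}
Y_t\ge\rho\pi_*Y_s\int_s^{s+\delta}\tilde p_rP_{r,t}1\,dr-N^{3/5}.
\end{equation}

To bound the integral from below, we use the individuals of low level for comparison. Take $S=[0,\ell']$ and $w_r=e^{-\gamma(\ell-\ell')(t-r)}$ for $r\le t$. Let $Y'_r$ be the number of individuals whose background satisfies $\ell+|y|>X^*_r$. For an individual in the class, the growth rate plus $\dot w_r/w_r$ is at most $\gamma(\ell+|y|-\Xb_r)$. This equals $V_r(y)$ unless the individual is counted in $Y'_r$, in which case it exceeds $V_r(y)$ by at most $4\gamma W$. Mutation at locus $j$ only removes individuals from the class. So the positive part of $\chi_r$ has mass at most $4\gamma WY'_r$.

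Combining a level of at least $\ell$ with a background counted in $Y'_r$ raises the maximal fitness. Thus $J_r\ge\rho\pi_*Y_rY'_r/N$. By the bound on $\E J_0$, we may assume $\int_0^LY_rY'_r\,dr\le N^{1.01}$. Then~\eqref{eq:cycle} gives $\int_s^tY'_r\,dr\le N^{0.35}$. By Lemma~\ref{l:fourier}, we may also assume that the average of $|Z_{r,t}(1)|$ over $r\in[s,s+\delta]$ is at most $N^{3/5}$. Apply~\eqref{eq:duhamel} with initial time $r$, use~\eqref{eq:Pupper} and $\nu_r\le w_rN\tilde p_r$, and average over $r$. The result is
\begin{equation}\label{eq:reference}
n_t(b_j\le\ell')\le e^{-\gamma(\ell-\ell')(t-s-\delta)}\,\frac N\delta\int_s^{s+\delta}\tilde p_rP_{r,t}1\,dr+2N^{3/5}.
\end{equation}

If $\ell\le\Xb^j_t$, then the assertion follows directly from~\eqref{eq:mean}. Otherwise, use~\eqref{eq:reference} with $\ell'=\lceil\Xb^j_t\rceil$. Its left-hand side is at least $N/(W+1)$, and $\gamma(\ell-\ell')\delta\le1/4$. Inserting this into~\eqref{eq:class}, we arrive at
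\[
Y_t\ge\frac{\rho\pi_*\delta}{4(W+1)}\,Y_s\,e^{\gamma(\ell-\ell')(t-s)}-N^{3/5}.
\]
The fraction is bounded below by a negative power of $L$, and $Y_s\ge N^{2/3}$. This proves the lemma.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:many}}]
The upper bound is contained in~\eqref{eq:vD}. For the lower bound, it suffices to find constants $\eps,c>0$ such that, for large $N$,
\begin{equation}\label{eq:dichotomy}
v\le\eps q^2L/a^2\qquad\Longrightarrow\qquad v\ge ckL/a^2 .
\end{equation}
Assume the left-hand inequality, with $\eps$ to be chosen. Then $Lv\le\eps q^4$, and~\eqref{eq:QJ} gives $\E Q_0\le C\sqrt\eps\,q^2$.

We first produce a good allele at every locus. Choose $c_2\ge1$ with $\mu\delta/(8k)\ge L^{-c_2}$, and set
\[
d:=\lfloor q/(20c_2)\rfloor,\qquad\ell_j:=\lfloor\Xb^j_0\rfloor+d,\qquad t_0:=d\delta\le1 .
\]
On the event~\eqref{eq:W} we have $\ell_j\le W$. Start from~\eqref{eq:mean} and apply~\eqref{eq:mutate} successively $d$ times. With high probability,
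\[
Y^{j,\ell_j}_{t_0}\ge L^{-c_2d}N/(W+1)\ge N^{0.94}\qquad\text{for all }j .
\]

Next let $K:=100c_2$ and $n:=\lfloor q/(100c_1)\rfloor$. Choose a multiple $\tau$ of $\delta$ with $Ka\le\gamma n\tau\le2Ka$, and set $t_i:=t_0+i\tau$. Then
\[
\gamma\,\E\int_{t_0}^{t_n}Q_r\,dr\le C\sqrt\eps\,aq^2\le C\sqrt\eps\,nL .
\]
Fix $\eps$ so small that $\gamma\int_{t_0}^{t_n}Q_r\,dr\le nL/40$ with probability at least $3/4$. We work on this event. Call $i\in\{1,\dots,n\}$ \emph{good} if $\gamma\int_{t_{i-1}}^{t_i}Q_r\,dr\le L/20$. At least $n/2$ indices are good.

Cut each of the remaining intervals at grid times, from left to right, into maximal pieces on which $\gamma\int Q_r\,dr\le L/20$. One grid step contributes at most $1/4$ to this integral. So every piece, except for the last one of each interval, contributes at least $L/40$. Together with the good intervals, we obtain a partition of $[t_0,t_n]$ into at most $2n$ pieces. Note that $L^{-2c_1n}\ge N^{-0.02}$.

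We claim that, apart from an event of vanishing probability, $Y^{j,\ell_j}_t\ge N^{0.92}$ for all $j$ and all grid times $t\in[t_0,t_n]$. Suppose that this holds up to time $t-\delta$. By~\eqref{eq:stay}, $Y^{j,\ell_j}\ge N^{2/3}$ on all of $[t_0,t]$. So Lemma~\ref{l:growth} applies to every piece of the partition restricted to $[t_0,t]$, and the claim follows at time $t$.

For $t=t_n$, we keep the exponential factors of the good intervals. Since $Y^{j,\ell_j}_{t_n}\le N$, this gives
\[
\gamma\tau\sum_{i\text{ good}}\bigl(\ell_j-\Xb^j_{t_i}-1\bigr)\le L\qquad\text{for all }j .
\]
Sum over $j$ and average over the good indices. There is then an index $i$ with
\begin{equation}\label{eq:advance}
\Xb_{t_i}-\Xb_0\ge k\Bigl(d-2-\frac{2L}{\gamma n\tau}\Bigr)\ge k\Bigl(d-2-\frac{2q}K\Bigr)\ge\frac{kd}2 .
\end{equation}

By~\eqref{eq:drift}, the drift of $\Xb$ is $\mu$ plus $\gamma$ times the variance of the fitness, so it is nonnegative. Up to time $\zeta$, the jumps of $\Xb$ have size at most $W/N$ and occur at rate at most $\Lambda N$. Hence the martingale part of $\Xb$ is bounded by one on $[0,L]$ with high probability. By~\eqref{eq:advance}, the integral of the drift over $[0,t_n]$ is at least $kd/2-1$ with probability at least $1/2$. Its expectation is $vt_n$, and $t_n\le1+2Ka/\gamma$. Thus $v\ge ckq/a=ckL/a^2$, which proves~\eqref{eq:dichotomy} and the theorem.
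\end{proof}

\end{document}
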